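# Resonances, Chiral Symmetry and Coupled Channel Unitarity with Exact Crossing Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unitarized chiral amplitudes describe the light meson resonances, but they violate crossing symmetry. We prove that this loss can be avoided when the number of colors is large and the quark masses are small. For pions, kaons and etas with their physical mass ratios, we construct amplitudes that are exactly crossing symmetric and Mandelstam analytic. They satisfy two-body unitarity in all partial waves throughout the elastic $\pi\pi$, $\pi K$ and $\pi\eta$ regions, and the coupled channel unitarity inequality at all energies. They reproduce one-loop Chiral Perturbation Theory and contain prescribed scalar and vector resonances. The construction requires four linear inequalities on $L_1,L_2,L_3$, which are also necessary up to the case of equality.

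## 1. Introduction

Chiral Perturbation Theory (ChPT) [1] gives the interactions of pions, kaons and etas as a series in their momenta and masses. Each order is analytic and crossing symmetric. Unitarity, however, holds only perturbatively, and no finite order contains a resonance.

Peláez, Oller and Oset [2] showed that the light scalars and vectors appear once coupled channel unitarity is imposed on the $O(p^2)$ and $O(p^4)$ amplitudes. Their method treats each partial wave separately, so crossing is lost. This matters for spectroscopy, because crossing ties the resonances of one channel to the forces in the others.

In this work we ask when a set of resonances and a set of chiral parameters can belong to one amplitude that is unitary, analytic and crossing symmetric. We answer the question for narrow resonances. The result is an existence theorem, and no fit to data is made.

## 2. ChPT, Unitarity and Crossing

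Let $T_{abcd}(s,t,u)$ describe $ab\to cd$, with real octet indices. We regard it as a matrix on ordered pairs, with partial waves $t_J=\frac12\int dz\,P_J(z)\,T$. Unitarity on the open channels reads

$$\mathrm{Im}\,t_J\ \ge\ t_J\,\sigma\,t_J^\dagger,\qquad \sigma=\mathrm{diag}\frac{k}{16\pi\sqrt s},\tag{1}$$

where $k$ is the channel momentum. Equality holds where only two-meson states are available.

The Inverse Amplitude Method (IAM) of [2] imposes equality on the lowest waves. It was later extended to the complete one-loop amplitudes [3]. It violates crossing [4] and can have spurious physical-sheet poles [5]. In coupled channels it also mixes left and right cuts, which spoils (1) below the highest threshold [6,7].

Amplitudes with crossing, Mandelstam analyticity, elastic unitarity and (1) were first constructed by Atkinson [8], at weak coupling. Subtractions and CDD poles were added in [9,10]; see the review [11]. These theorems concern a single mass and involve no matching to ChPT. Recent work is numerical. It either implements Atkinson's iteration for one scalar [12] or imposes only the inequality [13,14]. We know of no earlier construction for coupled channels with different thresholds.

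Write $m=m_\pi$ and fix mass ratios with

$$3.5\,m\le m_K\le5m,\qquad m_K\le m_\eta<2m_K-3m .\tag{2}$$

Both the physical and the Gell-Mann–Okubo values of $m_\eta$ are allowed. We impose isospin, strangeness and charge conjugation symmetry on all tensors. As in [2], there are no vertices with an odd number of mesons. The channels fall into four sectors $Q$:

| $Q$ | Channels | Start of the cut, $\mu_Q$ | Inelastic threshold, $\theta_Q$ |
|---|---|---|---|
| $+$ (nonstrange, $G=+$) | $\pi\pi,K\bar K,\eta\eta$ | $2m$ | $4m$ |
| $1$ (strange) | $\pi K,\eta K$ | $m+m_K$ | $3m+m_K$ |
| $-$ (nonstrange, $G=-$) | $\pi\eta,K\bar K$ | $m+m_\eta$ | $3m+m_\eta$ |
| $2$ (doubly strange) | $KK$ | $3m+m_\eta$ | $3m+m_\eta$ |

The first three rows are the physical thresholds. The last row is a concession: in the exotic $KK$ channel our proof needs a weak inelastic cut starting slightly below $2m_K$.

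We use large-$N_c$ counting, $\epsilon=1/F^2$ and $L_i=\ell_i/\epsilon+O(1)$. The one-loop ChPT amplitude is then $\epsilon T_{\rm tree}+\epsilon^2T_{\rm loop}$, where $T_{\rm tree}$ is a polynomial of degree two. Define

$$I=\delta_{ac}\delta_{bd},\quad P=\delta_{ad}\delta_{bc},\quad Z=\delta_{ab}\delta_{cd},\quad W=\tfrac23Z+d_{abe}d_{cde}.$$

With $\sum_{\rm ch}$ the sum over the three channels,

$$T_{\rm tree}\big|_{m=0}=\sum_{\rm ch}\Big\{sW+s^2\big[8\ell_1Z+4\ell_2(I+P)+4\ell_3W\big]\Big\}.\tag{3}$$

A resonance multiplet is specified by its pole term in the chiral limit. This is $\epsilon\,\mathsf S/(M^2-s)$ for scalars and $\epsilon\,\mathsf V(t-u)/(M^2-s)$ for vectors, where $\mathsf S$ and $\mathsf V$ are positive multiples of the flavor projector. Summing over channels and expanding to second order gives its contribution $\ell_i^{\rm res}$ to (3) [15].

**Theorem.** *Choose finitely many scalar singlets, scalar octets and vector octets, with distinct masses. Suppose that $\bar\ell=\ell-\ell^{\rm res}$ satisfies*

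$$\bar\ell_2>0,\quad 3\bar\ell_2+\bar\ell_3>0,\quad 2\bar\ell_1+2\bar\ell_2+\bar\ell_3>0,\quad 3\bar\ell_1+6\bar\ell_2+\bar\ell_3>0 .\tag{4}$$

*The other chiral parameters are arbitrary. Then for every sufficiently small $m>0$ and every $0<\epsilon<\epsilon_0(m)$ there is an amplitude $T$ with the following properties.*

*(a) It is crossing symmetric and polynomially bounded. It is analytic whenever $s,t,u$ are off their cuts $[\mu_Q^2,\infty)$.*

*(b) It satisfies (1) for all $J$ and all physical $s$. Equality holds for $s\le\theta_Q^2$, also when continued to closed external channels, as in $\pi\pi\to K\bar K$.*

*(c) For $(s,t)/m^2$ in any compact set off the cuts,*

$$T=\epsilon\big[T_{\rm tree}+O(m^6)\big]+\epsilon^2\big[T_{\rm loop}+O(m^6\log m)\big]+o(\epsilon^2).$$

*The first remainder is independent of $\epsilon$, the second is uniform in $\epsilon$, and the last is taken at fixed $m$.*

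*(d) In the channel of each isospin multiplet $r$ of resonances, $t_J(M_r^2+\epsilon x)\to-X_r/(x+ig_r)$ as $\epsilon\to0$. Here $X_r$ is the prescribed residue up to $O(m^2)$, and $g_r=\|\sigma^{1/2}X_r\sigma^{1/2}\|$. Moreover, $\det(1+2i\sigma t_J)$ has a zero at $M_r^2+i\epsilon g_r+o(\epsilon)$, which is the usual condition for a pole on the unphysical sheet.*

*Conversely, suppose that a crossing symmetric family obeys (1). Suppose also that its $O(\epsilon)$ term has a chiral limit with these poles, the expansion (3) and a twice subtracted forward dispersion relation. Then (4) holds with $\ge$.*

The converse is the known positivity argument [16,17]. The new statement is sufficiency.

## 3. The Resonance Amplitude

We choose units with $M_r^2\ge9$. Positive constants $c,C$ never depend on $J$, $s$ or $\epsilon$. In this section and in Section 6 they are also independent of $m$.

### 3.1. Exchanges and their partial waves

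Let $\Phi(x,t)$ have only a right cut in $t$, with density $\rho(x,y)$. Assume that it is invariant under the index permutations that fix $s,t,u$. Then

$$\mathcal A[\Phi]=\sum_{\rm perm}\frac1\pi\int\frac{dx\,\Phi(x,t)}{x-s}$$

is crossing symmetric, where the sum runs over the six simultaneous permutations of $(s,t,u)$ and $(b,c,d)$. Its absorptive part in $s$ consists of a *direct part* $\Phi(s,t)+\Phi(s,u)P$ and a *crossed part*.

In the center of mass, $t=\omega^2-|\mathbf p-\mathbf p'|^2$ with $\omega=E_a-E_c$. The crossed part has partial waves

$$\frac2\pi\int dx\,\rho_{acbd}(x,s)\,v_J(x-\omega^2;p,p'),\qquad 
v_J(\kappa^2;p,p')=\frac12\int\frac{P_J(z)\,dz}{\kappa^2+|\mathbf p-\mathbf p'|^2}.\tag{5}$$

Here and below, partial waves are restricted to the subspace $P=(-1)^J$. For $J\ge1$, the Froissart–Gribov formula gives $t_J$ by the same integral, with the $t$-discontinuity $D(s,x)$ of $T$ in place of $\rho$.

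Let $Y_J(\kappa^2)=\mathrm{diag}\,v_J(\kappa^2;p,p)$. Write the propagator as a Laplace integral and expand in $\mathbf p\cdot\mathbf p'$. This shows that $v_J$ is positive, decreasing and convex in $\kappa^2$, and is a positive semidefinite kernel in $p,p'$. Since $z^{J+1}Q_J(z)$ decreases, so does $(\kappa^2+2p^2)^{J+1}Y_J$.

For a positive diagonal matrix $Y$, write $M\preceq Y$ if $|M_{ij}|\le\sqrt{Y_iY_j}$. Thus $v_J\preceq Y_J$. Such bounds can be added, and they imply

$$M\ge-64\,Y\quad(M\text{ Hermitian}),\qquad M\sigma M^\dagger\le C\,(\max_i Y_i)\,Y .\tag{6}$$

An exchange in sector $+$ does not change the species, so $\omega=0$ and $p=p'$. Every other exchange of squared mass $y$ satisfies, in the physical inelastic region,

$$y-\omega^2>17m^2 .\tag{7}$$

This is clear if $\omega=0$. Otherwise put $M=m_K$ for strange exchange and $M=m_\eta$ for exchange in sector $-$. By (2), $m_\eta^2-m_K^2\le m_K^2-m^2$, so $|\omega|\le(M^2-m^2)/\sqrt s$. Also $\sqrt s\ge M+3m$ and $y\ge(M+m)^2$. Hence $y-\omega^2\ge8m(M+m)^3/(M+3m)^2>17m^2$.

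### 3.2. The positivity cone

Let $\mathcal K$ be the cone of polynomials $\sum_{\rm ch}[\mathsf S s^2+\mathsf V s(t-u)]$ on $s+t+u=0$. Here $\mathsf S\ge0$ acts on symmetric pairs and $\mathsf V\ge0$ on antisymmetric pairs.

We use $f_{abe}f_{cde}=W_{acbd}-W_{adbc}$ and $\sum_{\rm ch}W=I+P+Z$. The five $SU(3)$ projectors then give the following directions of $(\ell_1,\ell_2,\ell_3)$:

| Scalar $1$ | Scalar $8$ | Scalar $27$ | Vector $8$ | Vector $10+\overline{10}$ |
|---|---|---|---|---|
| $(1,0,0)$ | $(-1,0,3)$ | $(11,40,-48)$ | $(1,2,-6)$ | $(-4,1,6)$ |

The $27$ is interior. The other four rays span a cone whose faces are given by (4).

For the converse in the theorem, (1) makes the $O(\epsilon)$ absorptive part nonnegative. After removing the poles, $\frac1\pi\int ds\,\mathrm{Im}\,T(s,0)/s^3$ is therefore of the form $\mathsf S+\mathsf V$. The dispersion relation says that the remaining quadratic term agrees at $t=0$ with the corresponding element of $\mathcal K$. By crossing they also agree at $s=0$ and at $u=0$, hence everywhere.

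### 3.3. A seed with a positive margin

A number $0<\delta\le1/8$ will be fixed below. Put

$$w(y)=\frac{(1+y)^{1/2-\delta}}{\log^2(e+y)},\qquad G(s)=\frac1{1+\sqrt{4-s}},\qquad q_J=\int_4^\infty dy\,\mathrm{Im}\,G(y)\,Y_J(y).$$

A weight of this form was used by Kupsch [9]. For $s\ge6$ we have $q_J\le q_0\asymp s^{-1/2}$, and

$$\int_5^\infty dy\,y^{-1/2}(1+y/s)\,Y_J(0.9y)\le Cq_J\qquad(J\ge1).\tag{8}$$

For the range $y>s$, use $Y_J(0.9y)\le C(s/y)^2Y_J(0.9s)$.

Call an amplitude *regular* if it is a finite crossing symmetric sum of terms $f(s)h(t)$ and $e(s)$ times constant tensors. The functions must be real analytic off $[4,\infty)$ and continuous up to the cut, with

$$|f|\le C(1+|s|)^{-1/2},\quad |h|\le C(1+|s|)^{1/2-\delta},\quad|\mathrm{Im}\,h|\le Cw,\quad|e|\le C(1+|s|)^{-\delta}.$$

Vector exchange grows too fast to be regular, so we soften it at a high scale $\Lambda$, as in [18]. Let $\Omega(t)=\Lambda^2\Omega_1(t/\Lambda^2)$, where $\Omega_1$ is the Cauchy transform of a smooth nonnegative bump on $[1,2]$ and $\Omega_1'(0)=1$. For each isospin multiplet set

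$$\Phi_r=\tfrac12\mathsf S_r\qquad\text{or}\qquad\Phi_r(x,t)=n_r\mathsf V_r\,\Omega(2\mathbf p\cdot\mathbf p'-x/2).$$

The kinematics are evaluated at $s=x$, so the argument of $\Omega$ is $t+O(m^2)$. The factor $n_r=1+O(\Lambda^{-2})$ makes the massless P-wave residue exact.

The direct partial waves $X_{rJ}(s)$ of $\Phi_r$ are nonnegative, because all derivatives of $\Omega$ are positive below its cut. For large $\Lambda$, the largest is the one with the spin of $r$. We call its value at $M_r^2$ simply $X_r$.

Choose smooth cutoffs $0\le\zeta_r\le1$, equal to one near $M_r^2$. Their supports are compact, lie in $x\ge8$, and are disjoint for different masses. Define

$$R=\sum_r\mathcal A\Big[\frac{\gamma_r\,\zeta_r(x)\,\Phi_r}{(x-M_r^2)^2+\gamma_r^2}\Big],\qquad 
t^R_J=\sum_r\frac{\zeta_r(s)X_{rJ}(s)}{M_r^2-s-i\gamma_r},$$

with $\gamma_r=(1+2\sqrt\epsilon)\,\epsilon g_r$.

**Lemma 1.** *Assume (4). For small $m$ there is $T_1=R+(\text{a regular amplitude independent of }\epsilon)$, with partial waves $t_{1J}$, such that:*

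*(i) at zero widths, $T_1=T_{\rm tree}+O(|s|^3+|t|^3+|u|^3)$;*

*(ii) $\mathrm{Im}(t_{1J}-t_J^R)\ge0$ for all $s$, and it is $\ge c\,w(s)\,q_J$ for $s\ge6$;*

*(iii) $t_{1J}-t^R_J\preceq CY_J(3)$ for $1\le s\le6$, and it is $\preceq Cs^{1/2-\delta}q_J$ for $s\ge6$.*

*Proof.* Start at $m=0$. Let $\mathcal C$ be the cone of regular amplitudes with cuts in $[6,\infty)$ and nonnegative absorptive partial waves. Let $\mathcal J$ be the convex cone of their Taylor polynomials of degree two.

*Step 1: a negative constant.* With $\alpha=\frac12-2\delta$, consider the scalar function

$$T_0=-\sum_{\rm perm}G(s)(4-t)^\alpha+e(s)+e(t)+e(u).$$

Its double spectral density is nonnegative, and so are its absorptive waves with $J\ge1$. The absorptive S wave of the first sum is

$$2s^{-2\delta}\Big[2\sin\pi\alpha-\frac1{1+\alpha}+o(1)\Big]\qquad(s\to\infty),$$

uniformly in $\delta$. It therefore exceeds $s^{-2\delta}$ above some $s_1$, and exceeds $-C$ below, with $s_1$ and $C$ independent of $\delta$.

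Let $e$ be the Cauchy transform of a density equal to $0$ below $3$, to $C$ on $[4,s_1]$ and to $-s^{-2\delta}$ above $s_1+1$, with linear interpolation. The absorptive S wave of $T_0$ is then nonnegative, while $e(0)\to-\infty$ as $\delta\to0$. Fix $\delta$ so that $T_0(0)<0$. Multiply $T_0$ by $I+P+Z\ge0$ and divide its arguments by a scale tending to infinity. This gives $-(I+P+Z)\in\overline{\mathcal J}$.

*Step 2: scalar terms.* Every homogeneous crossing symmetric polynomial of degree $n\le2$ can be written as $\sum_{\rm ch}\mathsf Ss^n$, with $\mathsf S$ a symmetric matrix on symmetric pairs. If $\mathsf S\ge0$ and $f$ is the Cauchy transform of a nonnegative bump above $6$, then $\sum_{\rm ch}\mathsf Sf(s)\in\mathcal C$.

Rescaling $f$ shows, successively for $n=0,1,2$, that $\sum_{\rm ch}\mathsf Ss^n\in\overline{\mathcal J}$, the lower orders being cancelled by the previous cases. For $n=0,1$ the condition $\mathsf S\ge0$ can be dropped. Indeed, we may add a large multiple of $I+P+Z$ to $\mathsf S$. For $n=0$ this is undone by Step 1, and for $n=1$ it has no effect.

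*Step 3: vector terms.* Let $f$ have a nonnegative spectral measure of bounded mass, compactly supported in $x\ge8$. The direct part of $\sum_{\rm ch}\mathsf Vf(s)[\Omega(t)-\Omega(u)]$ is nonnegative. Its crossed part is $\ge-C\,\mathrm{Im}\,\Omega(s)\,Y_J(8)$.

Let $f_0$ be the Cauchy transform of a nonnegative bump on $[6,7]$, and set

$$A=\sum_{\rm ch}Zf_0(s)\big[\Omega(t)+\Omega(u)-2\Omega(0)-t-u\big]+\text{const}.$$

This is regular once we replace $-t-u$ by $s$ and choose the constant to cancel the limit of $sf_0(s)$. Its direct part is nonnegative, the S wave by convexity of $\Omega$. Its crossed part is $\ge c\,\mathrm{Im}\,\Omega(s)\,Y_J(7)$.

Adding a $\Lambda$-independent multiple of $A$ thus restores positivity. It changes the nonconstant Taylor coefficients only by $O(\Lambda^{-2})$. Hence $\overline{\mathcal J}$ contains $\mathcal K$ and all polynomials of degree $\le1$. In the same way, a multiple $CA$ dominates the crossed part of $R$.

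*Step 4: the margin.* Let $H$ be the once subtracted Cauchy transform of $w(y)\min\{1,(y-5)_+\}$. Let $Z_0$ be the part of $Z$ that is diagonal in the species $\pi,K,\eta$. Put

$$B=\sum_{\rm ch}\Big\{ZG(s)[H(t)+H(u)]+CZ_0\,G(s)^{2\delta}\Big\}.$$

For zero or small $m$, its crossed part is $\frac2\pi\mathrm{Im}\,H(s)\,q_J$. Its direct part is nonnegative for $J\ge1$, since $v_J$ is a positive kernel. For $J=0$ it is nonnegative if $C$ is large, since $\mathrm{Im}\,G^{2\delta}\asymp s^{1/2-\delta}\,\mathrm{Im}\,G$.

By (4), the quadratic polynomial defined by $\bar\ell$ is an element of $\mathcal K$ plus $c\sum_{\rm ch}(I+P)s^2$. It is therefore interior to $\mathcal K$. For large $\Lambda$ and small $c'>0$, the zero-width Taylor polynomial of $T_{\rm tree}-R-CA-c'B$ is then interior to $\overline{\mathcal J}$. By convexity it lies in $\mathcal J$. Adding the corresponding element of $\mathcal C$ to $R+CA+c'B$ gives (i) and (ii) at $m=0$.

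*Step 5: nonzero masses.* Keep the same functions of $s,t,u$. The term $B$ and the direct part of $R$ have already been treated with masses. The other absorptive parts have $t$-discontinuities supported in $s,y\ge6$ and bounded by $Cw(s)y^{-1/2}(1+y/s)$. For $R$ this bound holds after integration over $y$.

In $v_J=Q_J(z)/2pp'$, the masses change $z-1$ and $pp'$ by factors $1+O(m^2)$. By convexity, the change in $v_J$ is $\preceq Cm^2Y_J(0.9y)$. By (8), the absorptive waves change by $\preceq Cm^2w\,q_J$. For $J=0$ the same bound follows by angular averaging, and it also covers the $O(m^2)$ shift in $\Phi_r$.

The Taylor coefficients are now wrong by $O(m^2)$. Choose Cauchy transforms $e_n(s)=s^n+O(s^3)$, $n=0,1,2$, of smooth densities on $[6,7]$. Replacing monomials $s^nt^l$ by $e_n(s)e_l(t)$ and symmetrizing turns any crossing symmetric quadratic polynomial into a regular amplitude. We call this its *soft version*. Subtract the soft version of the error. For small $m$, the margin supplied by $c'B$ absorbs all these changes.

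*Step 6: upper bounds.* A regular amplitude has an S wave $O(s^{-\delta})$, and $|D(s,y)|\le Cs^{1/2-\delta}y^{-1/2}(1+y/s)$. For $y\le5$ only $B$ contributes, with $\omega=0$ and $|D|\le Cs^{1/2-\delta}\,\mathrm{Im}\,G(y)$. Thus (iii) follows from (8) and the monotonicity of $Y_J$.

In the $s$-channel term of $R$, removing $t^R_J$ leaves the integral of a Lorentzian against a bounded difference quotient, which is $O(1/s)$. The crossed terms have spectral measures of bounded mass. Both obey the same bounds. ∎

## 4. Two-Body Unitarity

We follow Atkinson's fixed point method [8,11], with a norm adapted to narrow peaks. From now on $m$ is fixed. Let $0\le\chi\le1$ be a smooth function equal to $1$ for $s\le1$ and to $0$ for $s\ge2$. Consider

$$\Phi(x,t)=\phi(x)+\frac1\pi\int dy\,\rho(x,y)\Big(\frac1{y-t}-\frac1y\Big),$$

supported in $\mu_Q^2\le x\le3$ and $y\ge\theta_{Q'}^2$, where $Q$ and $Q'$ are the sectors of the two channels. Let $\|\Phi\|$ be the sum of the Hölder norms, with exponent $1/10$, of $\phi$ in $x$ and of $\rho/w(y)$ in $(x,\log y)$.

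For $(m_e+m_f)^2\le s\le2$, the fixed-$s$ dispersion relation gives $T_{abef}=\mathcal F(t)+\mathcal F(u)P$, with

$$\mathcal F(t)=D_0(s)+\frac1\pi\int dy\,D(s,y)\Big(\frac1{y-t}-\frac1y\Big),\qquad D_0P=D_0 .$$

Let $\|T\|_*$ be the Hölder norm of $(D_0,D)$ in $s$, with the same exponent, where $D$ is measured by

$$\sup_n\ w(2^n)^{-1}\|D(s,\cdot)\|_{L^{10/7}([2^n,2^{n+1}],\,dy/y)} .$$

Cauchy transforms preserve Hölder continuity, so $\|\mathcal A[\Phi]\|_*\le C\|\Phi\|$. The resonance peaks of $\epsilon T_1$ have height $O(1)$ and width $O(\epsilon)$, so $\|\epsilon T_1\|_*=O(\epsilon^{7/10})$.

The two-body unitarity integral is the direct part of

$$\Phi_T(s,t)=2\sum_{ef}\sigma_{ef}\,\big\langle \mathcal F_{abef}(s+i0,t_1)\,\mathcal F_{efcd}(s-i0,t_2)\big\rangle ,$$

where the average is over the direction of the intermediate momentum $\mathbf k$.

**Lemma 2.** *We have $\|\chi\Phi_T\|\le C\|T\|_*^2$, and the corresponding bilinear bound. There is $\tau>0$ such that the density $\rho_T(s,y)$ vanishes for $y\le\theta_{Q'}^2+\tau$.*

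*Proof.* Put $\omega_1=E_a-E_e$, $\omega_2=E_e-E_c$, $p_1=p$, $p_2=p'$, and

$$\alpha_i=y_i-\omega_i^2+p_i^2+k^2,\qquad\Delta_i=\alpha_i^2-4k^2p_i^2,\qquad\xi=2k^2(t-\omega^2+p^2+p'^2).$$

One Feynman parameter gives

$$\Big\langle\frac1{(y_1-t_1)(y_2-t_2)}\Big\rangle=\int_0^\infty\frac{d\psi}{\alpha_1\alpha_2+\sqrt{\Delta_1\Delta_2}\cosh\psi-\xi}.\tag{9}$$

This holds also for closed channels, $p_i^2<0$, provided that $\alpha_i,\Delta_i>0$. To check these conditions, set $\beta_i=\alpha_i-2k^2$. Then

$$\beta_1=y_1+m_e^2-m_a^2+2E_e\omega_1=y_1+m_f^2-m_b^2-2E_f\omega_1 .$$

By (2), $y_1$ exceeds both mass differences. One of the two forms thus gives $\beta_1>2k|\omega_1|$, and likewise $\beta_2>2k|\omega_2|$. Hence $\alpha_i>0$ and $\Delta_i=\beta_i^2+4k^2(y_i-\omega_i^2)>0$.

With $\xi_\pm=\alpha_1\alpha_2\pm\sqrt{\Delta_1\Delta_2}$, we obtain Mandelstam's formula [19] for unequal masses:

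$$\rho_T(s,t)=\frac2\pi\sum_{ef}\sigma_{ef}\iint_{\xi>\xi_+}dy_1dy_2\,\frac{D_{abef}(s,y_1)\,D^*_{efcd}(s,y_2)}{\sqrt{(\xi-\xi_+)(\xi-\xi_-)}} .\tag{10}$$

*Support.* Define $N_i^2=\beta_i^2+4k^2y_i$, $\sin A_i=2k\omega_i/N_i$ and $\sin B_i=\beta_i/N_i$. Then $|A_i|<B_i\le\pi/2$. At $t=(\sqrt{y_1}+\sqrt{y_2})^2$,

$$\xi_+-\xi=N_1N_2\big[\cos(A_1-A_2)-\cos(B_1+B_2)\big]>0 .$$

The table of sectors shows that $\mu_{Q_1}+\mu_{Q_2}\ge\theta_{Q'}$ whenever $Q'$ occurs in $Q_1\otimes Q_2$. For bounded $t$, the condition $\xi\ge\xi_+$ keeps the $y_i$ bounded and $k$ away from zero. Compactness then gives $\tau$.

*Bound on the density.* Split (10) into blocks $y_i\in[2^{n_i},2^{n_i+1}]$. Uniformly, $\xi_+\asymp\xi_+-\xi_-\asymp y_1y_2$ and $\partial\log\xi_+/\partial\log y_i\asymp1$, while $\partial_s\log\xi_+$ is bounded. In the variables $\log y_i$, the kernel is therefore $y_1y_2/\xi$ times a function with one transversal inverse square root singularity.

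Such a function is in $L^{5/3}$ in either variable. A shift of size $h$ changes it by $O(h^{1/10})$ in that norm. Since $\frac7{10}+\frac7{10}+\frac35=2$, Young's inequality for integral kernels applies. It bounds each block, and its Hölder norm in $(s,\log\xi)$, by

$$C\|T\|_*^2\;w(2^{n_1})\,w(2^{n_2})\,2^{n_1+n_2}/\xi .$$

Only blocks with $2^{n_1+n_2}\le C\xi$ contribute. Their sum is at most $C\|T\|_*^2w(\xi)$, because $\sum_{0<j<n}j^{-2}(n-j)^{-2}\le Cn^{-2}$.

On the support, $\xi\asymp k^2t$. A change $h$ of $s$ at fixed $t$ thus costs a factor $\min\{1,(h/k^2)^{1/10}\}$. Together with $\sigma\propto k$, this is $O(h^{1/10})$.

*Subtraction function.* At $t=0$, the product of (9) with $y_1y_2$ is smooth in $(s,1/y_1,1/y_2)$, including at $1/y_i=0$. The subtracted average and its $s$-derivative are therefore $O(y_1^{-2}y_2^{-2})$. The terms with one factor $D_0$ are $O(y^{-2})$. These kernels are integrable against $w$. ∎

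Put $\Phi_2=\chi\Phi_{T_1}$. Its spectral functions are real, and $\rho_2(x,y)=0$ for $y\le16$. Let $|\rho_2|$ denote the largest modulus of its entries.

We now add two inelastic terms. Both are proportional to $Z$, so their crossed parts are diagonal and positive. The first has density

$$\rho_A=Z\big[70\,\zeta_0(x)\,|\rho_2(x/0.98,y)|+N\zeta_1(x)\zeta_2(y)\big].\tag{11}$$

The $\zeta_i$ are smooth and nonnegative:

- $\zeta_0$ rises from $0$ to $1$ between $16m^2$ and $16.5m^2$;
- $\zeta_1$ is a bump on $[2,3]$;
- $\zeta_2$ equals $1$ on $[1,6]$ and is supported in $[\frac12,7]$.

The constant $N$ is large and independent of $m$ and $\epsilon$. We fix $\phi_A$ by requiring the direct S wave to vanish, continuing in $p^2$ for closed channels.

The second term is

$$\rho_B=Z\,g(x)\,h_{ac}(y),\qquad\phi_B=C'Z\,g(x),\qquad h_{ac}(y)=w(y)\min\{1,(y-\theta_{ac}^2)_+\}.$$

Here $C'$ is large, $\theta_{\pi\pi}=\theta_+$, $\theta_{\pi K}=\theta_1$, and $\theta_{ac}=\theta_-$ for the other pairs. The function $g\ge0$ is a bump on $[18m^2,20m^2]$ plus a small triangular function on $[16m^2,18m^2]$. We take the triangle so small that the Cauchy transform $\hat g$ obeys

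$$\mathrm{Re}\,\hat g(t)-|\mathrm{Im}\,\hat g(t)|>\hat g(0)\qquad(4m^2\le t\le17m^2).\tag{12}$$

Both direct parts have nonnegative partial waves. For $\Phi_B$, note that $\pi\pi$ is the only open singlet channel on the support of $g$.

Let $T_P$ be the soft version of a polynomial that will be specified in Section 6. It depends only on $T_1$, $\Phi_2$ and $\Phi_A$, and is bounded as $\epsilon\to0$. The amplitude is defined by

$$T=\epsilon T_1+\epsilon^2T_P+\mathcal A\big[\epsilon^2\Phi_A+\epsilon^{41/20}\Phi_B+\Phi\big],\qquad\Phi=\chi\,\mathrm{Re}\,\Phi_T,\tag{13}$$

where Re acts on the spectral functions. By Lemma 2, this map is a contraction on a ball of radius $C\epsilon^{7/5}$. Its fixed point satisfies

$$\|\chi\Phi_T-\epsilon^2\Phi_2\|=O(\epsilon^{21/10}).\tag{14}$$

The exponent $41/20$ was chosen to lie between $2$ and $21/10$. Property (a) is manifest.

For $s\le\theta_Q^2$, the only absorptive part in (13) is the direct part of $\Phi$. At most one channel is open for each set of quantum numbers, so $\sigma t_J=e^{i\vartheta}\sin\vartheta$ with small $\vartheta$. A transition wave $\tilde t$ to a closed channel, with $p^J$ divided out, obeys $\mathrm{Im}\,\tilde t=\mathrm{Re}(\tilde t\sigma t_J^*)$. Hence $\tilde te^{-i\vartheta}$ is real. All entries of the unitarity integral are then real, which proves the equality in (b).

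## 5. The Unitarity Inequality

Decrease $\tau$ so that $\tau\le m^2$ and no second channel opens below $\theta_Q^2+\tau$. Up to that energy, the crossed part of $\Phi$ vanishes and $t_J\sigma t_J^\dagger$ is real. The two inelastic terms are nonnegative, so (1) holds there.

At higher energies, two-pion exchange has a longer range than anything we are free to add. Its sign must therefore be established. Positivity of this kind was found for pions by Mahoux and Martin [20].

**Lemma 3.** *For $x\le17m^2$, the density $\rho_{acbd}(x,y)$ of $\Phi$ is a nonnegative matrix in $(ab),(cd)$.*

*Proof.* Call a complex symmetric matrix $X$ *sectorial* if $\mathrm{Re}\,X\pm\mathrm{Im}\,X\ge0$.

For these $x$, only $\pi\pi$ intermediate states occur in (10). The two factors $D$ are then absorptive parts of elastic $\pi\pi$, $\pi K$ or $\pi\eta$ scattering, at squared energy $y_i$ and momentum transfer $x$. They enter, with positive weights, through

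$$(X\circ X')_{ac,bd}=\sum_{ef}X_{ae,bf}X'_{ec,fd}.$$

This product preserves positivity, as one sees on matrices of rank one. Writing $X_\pm=\mathrm{Re}\,X\pm\mathrm{Im}\,X$, we have

$$\mathrm{Re}(X\circ X'^*)=\tfrac12\big(X_+\circ X'_++X_-\circ X'_-\big).$$

It thus suffices to show that these elastic absorptive parts are sectorial for all physical $s$ and $4m^2\le t\le17m^2$.

A term with nonnegative partial waves is a nonnegative matrix wherever its Legendre series converges at $t>0$, since there $P_J(z)>0$. The direct part of $\Phi_B$ is sectorial for large $C'$. Its crossed part is $h(s)\hat g(t)I$, plus $h(s)\hat g(u)P$ for $\pi\pi$, where $u<0$. By (12), it is sectorial with margin $c\,h(s)$.

There are three energy ranges.

- **$s\le\theta_Q^2+\tau$.** Here $t_J\preceq CY_J(4m^2)$. The Legendre series of $t_J\sigma t_J^\dagger$ therefore converges for $t<16m^2(1+m^2/k^2)$. This exceeds $17m^2$, because $k^2<9m^2$. All terms are sectorial.
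- **$\theta_Q^2+\tau\le s\le6$.** The terms from $T_1$, $\Phi_2$ and $\Phi_A$ have nonnegative waves and exchanged squared masses $\ge\frac12$. By (14), the remainder is $O(\epsilon^{21/10})$. The margin $c\epsilon^{41/20}$ from $\Phi_B$ absorbs it.
- **$s\ge6$.** The sums of $(2J+1)q_J$ over even and odd $J$ are $\frac\pi2[G(0)\pm G(-4p^2)]\ge c$. By Lemma 1(ii), $\epsilon T_1$ contributes at least $c\epsilon w(s)I$. Everything else is $O(\epsilon^{7/5}w(s))$. ∎

Now let $s\ge\theta_Q^2+\tau$. Denote by $a_J,b_J,c_J$ the crossed partial waves (5) of $\Phi_A,\Phi_B,\Phi$. From (13),

$$\begin{aligned}\mathrm{Im}\,t_J-t_J\sigma t_J^\dagger\ \ge\ &\epsilon\,\mathrm{Im}\,t_{1J}+\epsilon^2a_J+\epsilon^{41/20}b_J\\&+\epsilon^2\,\mathrm{Im}\,t_{PJ}+c_J-i\chi\,\mathrm{Im}(t_J\sigma t_J^\dagger)-(1-\chi)\,t_J\sigma t_J^\dagger .\end{aligned}\tag{15}$$

On the open channels,

$$b_J\ge c\,w(s)\int dx\,g(x)Y_J(x)\ge c\,w(s)\,Y_J(16m^2+\tau).$$

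We show that the first line of (15) dominates the four terms of the second.

**The polynomial term.** It vanishes for $s<6$ and is $\preceq C\epsilon^2wq_J$. The margin in Lemma 1(ii) absorbs it.

**The crossed two-body term.** The part $x\le17m^2$ of $c_J$ is nonnegative by Lemma 3, since it does not change the species.

For $x\ge17m^2$ we use (14). The density $\rho_2$ contributes only at $s\ge16$, where $\omega^2\le0.02x$ for small $m$. By (6) and $70>64/0.98$, the first term of (11) dominates its contribution. By (7), the remainder is $\preceq C\epsilon^{21/10}w(s)Y_J(17m^2)$, which $\epsilon^{41/20}b_J$ dominates.

**The imaginary part of $t_J\sigma t_J^\dagger$.** This term occurs only for $s\le2$. Since $\Phi_2$ is real, (7), (14) and the support in Lemma 2 bound it by $C\epsilon^{21/10}Y_J(16m^2+\tau)$. It is also dominated by $\epsilon^{41/20}b_J$.

**The last term.** This occurs only for $s\ge1$. Write $t_J=\epsilon t^R_J+t'+t''$. For $J\ge1$, let $t''$ be the part $y\le5$ of the Froissart–Gribov integral of the $\mathcal A$ term in (13). For $J=0$, set $t''=0$.

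The $\mathcal A$ term has an S wave $O(\epsilon^{7/5}s^{-\delta})$, and its discontinuity for $y\ge5$ is $O(\epsilon^{7/5}w(y)/s)$. Thus $t'/\epsilon$ obeys the bounds of Lemma 1(iii). By (6),

$$t'\sigma t'^\dagger\le C\epsilon^2Y_J(3)\quad(s\le6),\qquad t'\sigma t'^\dagger\le C\epsilon^2w\,q_J\quad(s\ge6).\tag{16}$$

For small $\epsilon$, these constants are independent of $m$ and $N$.

We claim that

$$t''\sigma t''^\dagger\le C\epsilon^{14/5}b_J.\tag{17}$$

The discontinuity in $t''$ is $O(\epsilon^{7/5}s^{1/2-\delta})$. For $y\ge17m^2$, the claim follows from (6), (7) and $Y_J\le Cs^{-1}\log2s$. For $y\le17m^2$, the species do not change. Then (9), with $p=p'=k$, gives

$$Y_J(y_1)Y_J(y_2)\le\frac1{2k^2}\int_0^\infty d\psi\;Y_J\big(y_1+y_2+2\sqrt{y_1y_2}\cosh\psi\big).$$

Integrate over $y_i\in[4m^2,17m^2]$. For $0\le h\le m^2$, the set on which the argument is below $16m^2+h$ has measure at most $Ch^2\le C\int^{16m^2+h}g$. As $Y_J$ decreases, arguments below $17m^2$ contribute at most $Cs^{-1}\int gY_J$. The others contribute at most $Cs^{-1}\log(2s)\,Y_J(17m^2)$. This proves (17).

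For $s\le6$ we have $t^R_J=0$. Then (16) is dominated by the second term of (11) if $N$ is large, and (17) is dominated by $\epsilon^{41/20}b_J$.

For $s\ge6$ we use

$$t_J\sigma t_J^\dagger\le(1+\sqrt\epsilon)\,\epsilon^2t^R_J\sigma t_J^{R\dagger}+4\epsilon^{-1/2}\big(t'\sigma t'^\dagger+t''\sigma t''^\dagger\big).$$

The last two terms are at most $C\epsilon^{3/2}wq_J+C\epsilon^{23/10}b_J$, and are dominated.

Different resonances do not interfere, because they have disjoint supports or different quantum numbers. For each of them,

$$X_{rJ}\sigma X_{rJ}\le\big(g_r+C|s-M_r^2|\big)X_{rJ}.$$

By the choice of $\gamma_r$, the resonant term is at most $\epsilon\,\mathrm{Im}\,t_J^R$ when $|s-M_r^2|\le c\sqrt\epsilon$. Elsewhere the excess is at most $C\epsilon^{3/2}X_{rJ}\le C\epsilon^{3/2}q_J$, which the margin absorbs. This completes the proof of (b).

Near $M_r^2$ in the closed upper half plane, $t_J=\epsilon t^R_J+O(\epsilon)$, which gives the limit in (d). One eigenvalue of $1+2i\sigma t_J$ tends to $(x-ig_r)/(x+ig_r)$. Hurwitz's theorem then gives the zero.

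## 6. Matching to One-Loop ChPT

The one-loop amplitudes have a known structure [3,21]. Up to a quadratic polynomial with coefficients $O(\log m)$,

$$T_{\rm loop}=\sum_{\rm ch}\frac1\pi\int\frac{dx}{x-s}\Big[\frac{s^3}{x^3}u_0(x)+\frac{s^2}{x^2}u_1(x)\,\nu\Big],\qquad\nu=t-u .\tag{18}$$

Here $U=u_0+u_1\nu$ is the unitarity integral of the $O(p^2)$ amplitude, with $u_0=O(x^2)$ and $u_1=O(x)$.

On the other hand, (13) and (14) give

$$T=\epsilon T_1+\epsilon^2\big(T_P+\mathcal A[\Phi_2+\Phi_A]\big)+O(\epsilon^{41/20}).$$

Call a term *local* if it is a quadratic polynomial with coefficients $O(\log m)$, plus $O(m^6\log m)$ in the region of (c). Any function that is analytic and uniformly bounded in a fixed neighborhood of the origin is local. This covers the second term of (11). It also covers $1/\epsilon$ times the change in $T_1$ due to the widths.

Let $\Psi$ be the sum of $\Phi_2$ and the first part of $\Phi_A$. In $T_1$ all exchanged squared masses are at least $4$. The pole of (9) therefore lies at $t\ge c\,y_1y_2\cosh\psi/k^2$, uniformly in $m$. Since $\int dy\,|D|/y^2\le C$,

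$$\int dy\,|\rho_2(x,y)|\,y^{-n}\le Cx^{n-1},\qquad n=2,3 .\tag{19}$$

The defining average of $\Phi_2$ is bounded at $\mathbf p\cdot\mathbf p'=0$. With (19), this shows that $\Psi(x,t)$ is uniformly bounded for $|t|\le3$.

In $\mathcal A[\Psi]$, replace $t$ and $u$ by $\tilde t=t+(s-x)/2$ and $\tilde u=u+(s-x)/2$. These are on shell at squared energy $x$. The change is local, because it cancels the denominator $x-s$. Up to local terms, $\mathcal A[\Psi]-T_{\rm loop}$ is then

$$\sum_{\rm ch}\frac1\pi\int\frac{dx\;r(x,\nu)}{x-s},\qquad r=\Psi(x,\tilde t)+\Psi(x,\tilde u)P-\chi U .\tag{20}$$

For small $x$ and complex $|\nu|\le x$, the external momenta can be represented by complex vectors of size $O(\sqrt x)$. All invariants in the angular average are then $O(x)$. Take $\epsilon\le m^6$. By Lemma 1(i), $T_1$ differs from the $O(p^2)$ amplitude by $O(x^2)$, so their unitarity integrals differ by $O(x^3)$.

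The contribution of $\Phi_A$ has no S or P wave, and is $O(x^4)$ by (19). Thus $r=O(x^3)$ for $|\nu|\le x$. Cauchy's estimate and (19) now give

$$r=r_0(x)+\nu\,r_1(x)+\nu^2r_2(x,\nu),\qquad r_0=O(x^3),\quad r_1=O(x^2),\quad r_2=O(x^2),$$

with $r_2$ analytic for $|\nu|\le1$. Insert

$$\frac1{x-s}=\sum_{n<j}\frac{s^n}{x^{n+1}}+\frac{s^j}{x^j(x-s)}$$

in (20), with $j=3,2,1$ for the three terms. Since $|x-s|\ge cx$ and $x\ge4m^2$, the expression (20) is local.

We choose $T_P$ to be the soft version of minus the total polynomial obtained from these local terms. Together with Lemma 1(i), this proves (c) and completes the proof of the theorem. ∎

## 7. Summary and Implications for Meson Spectroscopy

At large $N_c$ and small quark masses, one-loop $SU(3)$ ChPT can be unitarized in coupled channels with exact crossing and analyticity. In particular:

- The $\rho$, $K^*$ and $\omega_8$, together with narrow scalar singlets and octets, can be placed in one amplitude that obeys (1) in every partial wave and at every energy.
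- In this regime, crossing and nonlinear unitarity impose no restriction on $L_1,L_2,L_3$ and the resonance parameters beyond forward positivity, except possibly on its boundary. Exact resonance saturation, $\bar\ell=0$, can be approached arbitrarily closely.
- Condition (4) decides when the narrow vector octet of the IAM is compatible with crossing.

To make the last point explicit, take the chiral limit and the leading order in $\epsilon$. By (3), the octet P wave is

$$\frac{3(t-u)}{2F^2}\Big(1+\frac{4\lambda s}{F^2}\Big),\qquad\lambda=-L_3-\tfrac23(2L_1-L_2).$$

For $\lambda>0$, the IAM turns this into a pole at $M^2=F^2/4\lambda$. Exchanged in all three channels, that pole contributes $\frac\lambda4(1,2,-6)$ to $(L_1,L_2,L_3)$. With the large-$N_c$ relation $L_2=2L_1$, condition (4) reduces to

$$2L_2+L_3>0 .$$

If this holds, the IAM mass and width are reproduced, in the limit, by exactly crossing symmetric unitary amplitudes. If $2L_2+L_3<0$, the converse excludes them. The role of crossed resonance exchange in such relations was studied through sum rules in [22].

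The theorem has definite limits. We have not estimated how small $m$ and $\epsilon$ must be, so we do not claim that it reaches the physical value of $F$. The resonances are inputs constrained by (4), and the broad $\sigma$ and $\kappa$ found in [2] lie outside the narrow regime. The amplitude is not unique, and we impose only those unitarity conditions that involve the two-to-two amplitude. Finally, the $KK$ channel carries the extra cut described in Section 2, of strength $o(\epsilon^2)$ near threshold, and is not exactly elastic there.

## References

1. S. Weinberg, Physica A 96 (1979) 327; J. Gasser and H. Leutwyler, Nucl. Phys. B 250 (1985) 465.
2. J. R. Peláez, J. A. Oller and E. Oset, *Resonances, Chiral Symmetry, Coupled Channel Unitarity and Effective Lagrangians*, HADRON99 (1999); J. A. Oller, E. Oset and J. R. Peláez, Phys. Rev. D 59 (1999) 074001.
3. A. Gómez Nicola and J. R. Peláez, hep-ph/0109056.
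4. M. Boglione and M. R. Pennington, hep-ph/9607266; I. P. Cavalcante and J. Sá Borges, hep-ph/0110392.
5. Q. Ang, Z. Xiao, H. Zheng and X. C. Song, hep-ph/0109012.
6. F. Guerrero and J. A. Oller, hep-ph/9805334; Y.-J. Shi et al., arXiv:2011.00921.
7. A. Salas-Bernárdez, arXiv:2603.03256.
8. D. Atkinson, Nucl. Phys. B 7 (1968) 375; B 8 (1968) 377; B 23 (1970) 397.
9. J. Kupsch, Nucl. Phys. B 11 (1969) 573.
10. D. Atkinson and R. L. Warnock, Phys. Rev. 188 (1969) 2098.
11. J. Kupsch, arXiv:0801.4871.
12. P. Tourkine and A. Zhiboedov, arXiv:2303.08839; M. A. Gumus, D. Leflot, P. Tourkine and A. Zhiboedov, arXiv:2601.22145.
13. A. Guerrieri, J. Penedones and P. Vieira, Phys. Rev. Lett. 122 (2019) 241604.
14. G. Ferretti, D. Karateev, A. Piazza and M. Serone, arXiv:2609.09282.
15. G. Ecker, J. Gasser, A. Pich and E. de Rafael, Nucl. Phys. B 321 (1989) 311.
16. T. N. Pham and T. N. Truong, Phys. Rev. D 31 (1985) 3027; V. Mateu, arXiv:0801.3627; B. Alvarez, J. Bijnens and M. Sjö, arXiv:2112.04253.
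17. C. Zhang and S.-Y. Zhou, Phys. Rev. Lett. 125 (2020) 201601.
18. J. Albert and L. Rastelli, arXiv:2203.11950; C. Fernandez, A. Pomarol, F. Riva and F. Sciotti, arXiv:2211.12488.
19. S. Mandelstam, Phys. Rev. 112 (1958) 1344.
20. G. Mahoux and A. Martin, Nuovo Cim. 33 (1964) 883.
21. J. Stern, H. Sazdjian and N. H. Fuchs, Phys. Rev. D 47 (1993) 3814; M. Zdráhal and J. Novotný, Phys. Rev. D 78 (2008) 116016.
22. Z. H. Guo, J. J. Sanz-Cillero and H. Q. Zheng, hep-ph/0701232.
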